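\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\mathbf{v}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\Int}{Int}

\title{The minimal range of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\mu(n,d)$ be the least $m$ such that a polynomial of degree
  exactly $d$ maps $\{0,\ldots,n\}$ into $\{0,\ldots,m\}$. Cohen, Shpilka
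  and Tal, continuing work of von zur Gathen and Roche, left open how
  large this number is. We prove that $\mu(n,d)=(n/d)^{\Theta(d)}$ for
  all large $n$ and all $1\le d\le n-10n^{0.525}$. Consequently, a
  polynomial of degree at most $n$ with range $m$ has degree $O(\log m)$
  or degree $n-O(\log m+n^{0.525})$, and the term $\log m$ in the second
  alternative is optimal. We reduce the problem to polynomials which
  vanish at the first few integers. A matrix of $p$-adic valuations then
  shows that such a polynomial has a non-zero value which is divisible by
  all primes of an interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

This paper is about the \emph{minimal range}
\begin{equation*}
  \mu(n,d)=\min\bigl\{m\in\N \mid f(\{0,\ldots,n\})\subseteq\{0,\ldots,m\}
  \text{ for some } f\in\Q[x] \text{ of degree } d\bigr\}
\end{equation*}
for integers $1\le d\le n$. Every polynomial which occurs here belongs to
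the ring $\Int(\Z)=\{f\in\Q[x]\mid f(\Z)\subseteq\Z\}$ of integer-valued
polynomials, cf.~\cite{CC}.

The binomial polynomial $\binom{x}{d}$ shows that
$\mu(n,d)\le\binom{n}{d}$. The minimal range is small at both ends: we
have $\mu(n,1)=n$ and $\mu(n,n)=1$. The question is what happens in
between, and in particular how close to $n$ the degree has to be before
small ranges become possible again.

This question comes from complexity theory. A symmetric function
$\{0,1\}^n\to\{0,\ldots,m\}$ is a polynomial in the sum of its variables,
and its degree is the degree of that polynomial. Von zur Gathen and
Roche~\cite{vzGR} proved that a non-constant symmetric Boolean function
(the case $m=1$) has degree $n$ if $n+1$ is prime. With the bound
of~\cite{BHP} for gaps between primes, this gives degree $n-O(n^{0.525})$
for all $n$. They conjectured that the degree is always $n-O(1)$, and they
raised the corresponding problem for larger~$m$. For Boolean functions,
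Sun and Wang~\cite{SW} have recently obtained the lower bound
$n-O(n^{1/3}(\log n)^{2/3})$.

For larger $m$, the closest earlier work is that of Cohen, Shpilka and
Tal~\cite{CST}. They showed that the degree is at most $1$ or $n-o(n)$ if
$m=O(n^{1.475-\varepsilon})$. For ranges up to exponential size they
obtained a weaker alternative: roughly, if $m<\binom{n/c}{r}$ for a
suitable constant $c$ and $r\le 2n/15$, then the degree is less than $r$ or
at least $n/3-O(r\log n)$. In the other direction they used Minkowski's
theorem to find, for $k=O(\sqrt n)$, polynomials with range $O(2^k)$ and
degree somewhere between $n/3-O(k)$ and $n-k$. They left open whether
these bounds are tight and what the minimal range in a given degree is.
Their bound for large ranges rests on the size of the leading
coefficient, and arguments of this kind cannot reach degrees beyond
roughly $0.63n$, see Remark~\ref{remark:barrier}.

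Here we determine the order of magnitude of $\log\mu(n,d)$ for all
$d\le n-10n^{0.525}$. It is $d\log(n/d)$, which is comparable to $n-d$
when $d\ge n/2$. In particular, $n/3$ can be replaced by $n-o(n)$ for every
subexponential range. We do not determine the constant in the exponent
for $d>n/\sqrt{17}$. Nor do we treat the degrees within $10n^{0.525}$ of
$n$, so the conjecture of von zur Gathen and Roche remains open and the
bound of~\cite{SW} for Boolean functions is not improved.

Our argument shares its outside-in pattern with the proof, by Rissner and Windisch~\cite{RW},
that $\binom{x}{n}$ is absolutely irreducible in $\Int(\Z)$. They collect
the $p$-adic valuations of the linear factors of a binomial polynomial in
a matrix. A prime close to $n$ separates the inner columns of this matrix
from the outer ones. The outer columns are then treated from the outside
in, on both sides at once, with a new choice of prime at each step. We
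apply a similar scheme to the zeros of a polynomial instead of the exponents of
a factor. At each depth we use all primes of a short interval together,
which turns divisibility into a lower bound for a value.

The scheme needs some zeros to start from, and we create them by combining
shifts of the given polynomial. Building a recurrence by the pigeonhole
principle and extending it by congruences is a device of Perelli and
Zannier~\cite{PZ}, who studied infinite sequences related to the
pseudo-polynomials of Hall~\cite{Hall} and Ruzsa~\cite{Ruzsa}. Our upper
bound starts from a pigeonhole form of the construction in~\cite{CST}. The
new point there is that the valuation argument also controls the degree
of the polynomial which is produced.

The results are stated in Section~\ref{section:results}. In
Section~\ref{section:reformulation} we introduce \emph{clamped}
polynomials (Definition~\ref{definition:clamped}) and show that both
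bounds for $\mu(n,d)$ follow from a lower bound for their values.
Section~\ref{section:toolbox} contains what we need about primes in short
intervals. In Section~\ref{section:rows} we study the valuation matrix of a
clamped polynomial and obtain the required lower bound.
Section~\ref{section:degrees} puts the pieces together.

\section{Results}
\label{section:results}

Throughout, $\log$ denotes the natural logarithm. Our main result is the
following.

\begin{theorem}\label{theorem:main}
  There are absolute constants $c$, $C$, $n_0>0$ such that
  \begin{equation*}
    \left(\frac nd\right)^{cd}\le\mu(n,d)\le\left(\frac nd\right)^{Cd}
  \end{equation*}
  for all integers $n\ge n_0$ and $1\le d\le n-10n^{0.525}$.
\end{theorem}

Theorem~\ref{theorem:main} combines Corollary~\ref{corollary:low} with
Propositions~\ref{proposition:highlower} and~\ref{proposition:highupper}.
It shows that a small range leaves no room for intermediate degrees.

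\begin{corollary}\label{corollary:dichotomy}
  Let $f\in\Q[x]$ have degree $d$ with $1\le d\le n$, and assume that $f$
  maps $\{0,\ldots,n\}$ into $\{0,\ldots,m\}$.
  \begin{enumerate}
  \item There is an absolute constant $C'$ such that, for $n\ge n_0$,
    \begin{equation*}
      d\le C'\log m\quad\text{or}\quad
      d\ge n-\max\{C'\log m,\;10n^{0.525}\}.
    \end{equation*}
  \item If $m\le n^A$ and $n$ is sufficiently large in terms of $A>0$, then
    $d\le A$ or $d>n-10n^{0.525}$.
  \end{enumerate}
\end{corollary}

Since $(n/d)^d\le e^{n-d}$, the upper bound in Theorem~\ref{theorem:main}
shows that the degree $n-\lfloor C^{-1}\log m\rfloor$ does occur whenever
$10n^{0.525}\le\lfloor C^{-1}\log m\rfloor<n$. For such $m$, the second
alternative in (1) is therefore optimal up to the value of $C'$.

Near the two ends of the range of degrees we can be more precise. Let
\begin{equation*}
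  B(n,d)=\binom{n+d+1}{2d+1}^{1/2}\binom{2d}{d}^{-1/2}.
\end{equation*}

\begin{theorem}\label{theorem:ends}
  The following assertions hold.
  \begin{enumerate}
  \item If $1\le d\le n/\sqrt{17}$, then
    $\frac{2}{\sqrt{n+1}}B(n,d)\le\mu(n,d)\le\sqrt{d+4}\,B(n,d)$.
  \item If $n$ is sufficiently large and $\gamma$ is an integer with
    $n^{0.6}\le\gamma\le n/1000$, then
    $e^{\gamma/9}\le\mu(n,n-\gamma)\le e^{\gamma}$.
  \end{enumerate}
\end{theorem}

The first assertion needs only classical tools, see
Proposition~\ref{proposition:low}. The second is part of
Propositions~\ref{proposition:highlower} and~\ref{proposition:highupper}.
These two propositions rest on the next theorem, which involves no
asymptotics and is proved in Section~\ref{section:rows}.

\begin{theorem}\label{theorem:primes}
  Let $N$ and $a$ be positive integers. Let $g\in\Int(\Z)$ be a non-zero
  polynomial with $\deg g\le N-2a$ and $g(0)=\cdots=g(a-1)=0$.

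  Then there is an integer $y$ with $N/2\le y\le N$ such that one of the
  non-zero numbers among $g(0),\ldots,g(N)$ is divisible by every prime
  $p$ with $y-a<p\le y$.
\end{theorem}

\section{The minimal range and clamped polynomials}
\label{section:reformulation}

The purpose of this section is to bound $\mu(n,d)$ from both sides in terms
of the polynomials which appear in Theorem~\ref{theorem:primes}.

\begin{notation}
  For $f\in\Q[x]$ and $N\in\N$ we write
  \begin{equation*}
    \|f\|_N=\max\{|f(j)|\mid j=0,\ldots,N\}
    \quad\text{and}\quad \Delta f(x)=f(x+1)-f(x).
  \end{equation*}
  The operator $\Delta$ is also applied to finite sequences.
\end{notation}

\begin{remark}\label{remark:newton}
  A polynomial $f$ of degree $d$ satisfies Newton's formula
  $f=\sum_{i=0}^d\Delta^if(0)\binom xi$. Hence, if $f(0),\ldots,f(d)$ are
  integers, then $f\in\Int(\Z)$ and the leading coefficient of $f$ is a
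  non-zero integer multiple of $1/d!$.

  If $f\in\Int(\Z)$ has degree $d$ with $1\le d\le n$, then
  $\mu(n,d)\le2\|f\|_n$, as the polynomial $f+\|f\|_n$ shows.
\end{remark}

\begin{definition}\label{definition:clamped}
  Let $N$ and $a$ be positive integers. We call a non-zero polynomial
  $g\in\Int(\Z)$ \emph{$(N,a)$-clamped} if
  \begin{equation*}
    \deg g\le N-2a\quad\text{and}\quad g(0)=g(1)=\cdots=g(a-1)=0.
  \end{equation*}
  We denote by $\lambda(N,a)$ the minimum of $\|g\|_N$ over all
  $(N,a)$-clamped polynomials $g$, with $\lambda(N,a)=\infty$ if there are
  none.
\end{definition}

A polynomial with small range need not have any zeros. We first show that
a suitable combination of its shifts does.

\begin{lemma}\label{lemma:shifts}
  Let $f\in\Q[x]$ have degree $d$. Then $f(x),f(x+1),\ldots,f(x+d)$ are
  linearly independent over $\Q$.
\end{lemma}

\begin{proof}
  The span of these $d+1$ polynomials contains
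  $f,\Delta f,\ldots,\Delta^df$, which have the degrees $d,d-1,\ldots,0$.
  It therefore has dimension $d+1$.
\end{proof}

\begin{proposition}\label{proposition:reducelower}
  Let $n$, $d$ and $a$ be positive integers with $2a\le d$ and $4a\le n-d$.

  Then $\bigl(2a\,\mu(n,d)\bigr)^2\ge\lambda(n-2a,a)$.
\end{proposition}

\begin{proof}
  Put $m=\mu(n,d)$, $N=n-2a$ and $W=2am$. Let $f$ be a polynomial of degree
  $d$ which maps $\{0,\ldots,n\}$ into $\{0,\ldots,m\}$. For
  $w=(w_0,\ldots,w_{2a-1})\in\{0,\ldots,W\}^{2a}$ define
  \begin{equation*}
    g_w(x)=\sum_{i=0}^{2a-1}w_if(x+i)\in\Int(\Z).
  \end{equation*}
  For $0\le j\le N$ we have $0\le g_w(j)\le2aWm=W^2$. As $N\ge a$, the
  vector $(g_w(0),\ldots,g_w(a-1))$ takes at most $(W^2+1)^a$ values.
  There are $(W+1)^{2a}>(W^2+1)^a$ choices for $w$, so two different
  choices $w$ and $w'$ give the same vector.

  The polynomial $g=g_w-g_{w'}$ vanishes at $0,\ldots,a-1$. It is non-zero
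  by Lemma~\ref{lemma:shifts}, and $\deg g\le d\le n-4a=N-2a$. Thus $g$ is
  $(N,a)$-clamped, and $\|g\|_N\le W^2$.
\end{proof}

The pigeonhole principle also produces polynomials with small values and
an upper bound on their degree, but it does not tell us what the degree
is. A lower bound for $\lambda(N,a)$ supplies the missing information.

\begin{proposition}\label{proposition:reduceupper}
  Let $d$, $\gamma$ and $a$ be positive integers with $\gamma<d$ and
  $\gamma<2a$. Put
  \begin{equation*}
    N=d+2a\quad\text{and}\quad
    M=\left\lfloor2^{\gamma\left(1+\frac{a}{d-\gamma}\right)}\right\rfloor.
  \end{equation*}

  If $M<\lambda(N,a)$, then $\mu(d+\gamma,d)\le2^{2a-\gamma+1}M$.
\end{proposition}

\begin{proof}
  Let $r=N-\gamma+1$. There are $(M+1)^{N+1-a}$ sequences
  $F\colon\{0,\ldots,N\}\to\{0,\ldots,M\}$ with $F(0)=\cdots=F(a-1)=0$. To
  each of them we assign the vector
  $(\Delta^rF(0),\ldots,\Delta^rF(\gamma-1))$. Its entries are integers of
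  absolute value at most $2^{r-1}M$, so at most $(2^r(M+1))^\gamma$ vectors
  occur. Since $r-a\ge d-\gamma$, we have
  \begin{equation*}
    M+1>2^{\gamma\left(1+\frac{a}{r-a}\right)}=2^{\frac{\gamma r}{r-a}},
  \end{equation*}
  and therefore
  \begin{equation*}
    (M+1)^{N+1-a}=(M+1)^{r-a}(M+1)^{\gamma}>(2^r(M+1))^\gamma.
  \end{equation*}
  Hence two different sequences are assigned the same vector.

  Let $g$ be the polynomial of degree at most $N$ which interpolates their
  difference. Then $g\in\Int(\Z)$ is non-zero, vanishes at $0,\ldots,a-1$
  and satisfies $\|g\|_N\le M$. The polynomial $\Delta^rg$ has degree at
  most $\gamma-1$ and $\gamma$ zeros. So $\Delta^rg=0$, that is,
  $\deg g\le N-\gamma$. On the other hand, $g$ is not $(N,a)$-clamped
  because $M<\lambda(N,a)$. This forces $\deg g>N-2a=d$.

  Thus $t=\deg g-d$ satisfies $1\le t\le2a-\gamma$, and $\Delta^tg$ is an
  integer-valued polynomial of degree exactly $d$. Since
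  $d+\gamma+t\le N$, we have $\|\Delta^tg\|_{d+\gamma}\le2^tM$. It remains to
  apply Remark~\ref{remark:newton}.
\end{proof}

\begin{remark}\label{remark:goal}
  By the last two propositions, it is enough for both of our bounds in high
  degree to show that $\lambda(N,a)$ grows exponentially with $a$. This
  is done in Corollary~\ref{corollary:lambda}.
\end{remark}

\section{Prime number toolbox}
\label{section:toolbox}

Theorem~\ref{theorem:primes} gives no control over the position $y$ of the
interval. We therefore need estimates which hold for all short intervals.

\begin{notation}\label{notation:Pi}
  For positive integers $N$ and $a$, let
  \begin{equation*}
    \Pi(N,a)=\min_{\substack{y\in\Z\\N/2\le y\le N}}\;
    \prod_{\substack{y-a<p\le y\\p\text{ prime}}}p.
  \end{equation*}
\end{notation}

\begin{proposition}\label{proposition:Pi}
  Let $N$ be sufficiently large and let $a\le N/4$ be a positive integer.
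  \begin{enumerate}
  \item If $a\ge2N^{0.525}$, then $\log\Pi(N,a)\ge a/25$.
  \item If $a\ge N^{0.59}$, then $\log\Pi(N,a)\ge0.999a$.
  \end{enumerate}
\end{proposition}

We rely on two published results.

\begin{fact}[{Baker, Harman and Pintz~\cite[p.~562]{BHP}}]\label{fact:bhp}
  For all sufficiently large real $t$, the interval $(t,t+t^{0.525}]$
  contains at least $0.09\,t^{0.525}/\log t$ primes.
\end{fact}

\begin{fact}[{Huxley~\cite{Huxley}}]\label{fact:huxley}
  Let $\varepsilon>0$ be fixed. As $t\to\infty$, we have
  $\sum_{t-h<p\le t}\log p=(1+o(1))h$ uniformly for
  $t^{7/12+\varepsilon}\le h\le t$, where $p$ runs over the primes.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{proposition:Pi}]
  Let $N/2\le y\le N$. For (1), define $t_0=y-a\ge N/4$ and
  $t_{i+1}=t_i+t_i^{0.525}$, and let $s$ be the largest index with
  $t_s\le y$. Then $t_s>y-N^{0.525}$. By Fact~\ref{fact:bhp}, the logarithms
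  of the primes in $(t_i,t_{i+1}]$ add up to at least $0.09(t_{i+1}-t_i)$.
  Summing over $0\le i<s$ gives
  \begin{equation*}
    \sum_{y-a<p\le y}\log p\ge0.09\,(a-N^{0.525})\ge0.045a\ge\frac{a}{25}.
  \end{equation*}
  In case (2) we have $y^{0.59}\le a\le y$ and $0.59>7/12$, so
  Fact~\ref{fact:huxley} applies with $t=y$ and $h=a$.
\end{proof}

\section{\texorpdfstring{$\lambda(N,a)$}{lambda(N,a)} and the
  \texorpdfstring{$p$}{p}-rows}
\label{section:rows}

We now prove Theorem~\ref{theorem:primes}. For the whole section, fix an
$(N,a)$-clamped polynomial $g$. We move inwards from both ends of
$\{0,\ldots,N\}$ until we meet a non-zero value of $g$, and we split off the
linear factors which belong to the zeros passed on the way. The valuations
of this product vanish at many inner points. This prevents the cofactor from
having $p$ in its denominators, and so it cannot cancel the prime $p$ at
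the outermost non-zero value.

\begin{remark}\label{remark:depth}
  As $g\ne0$ and $\deg g<N$, there is a smallest integer $k\ge0$ with
  $g(k)\ne0$ or $g(N-k)\ne0$, and $k\le N/2$.

  If $g(k)\ne0$, then $k\ge a$. In that case $g(N-x)$ is also
  $(N,a)$-clamped, has the same $k$ and takes the same set of values on
  $\{0,\ldots,N\}$. For the proof of Theorem~\ref{theorem:primes} we may
  therefore assume that $g(N-k)\ne0$, and we do so from now on.
\end{remark}

\begin{notation}\label{notation:u}
  With $k$ as in Remark~\ref{remark:depth}, we use the following notation.
  \begin{enumerate}
  \item $\ell=\max\{a,k\}$ and
    $u(x)=\prod_{i=0}^{\ell-1}(x-i)\prod_{i=0}^{k-1}(N-i-x)$.
  \item $\calP=\{p\text{ prime}\mid N-k-a<p\le N-k\}$.
  \item For $p\in\calP$, $\val_p$ is the $p$-adic valuation, with
    $\val_p(0)=\infty$, and
    \begin{equation*}
      \calI_p=\{j\in\Z\mid\max\{\ell,N-p+1\}\le j\le p-1\}.
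    \end{equation*}
  \end{enumerate}
\end{notation}

The polynomial $g$ vanishes at $0,\ldots,\ell-1$ and at $N-k+1,\ldots,N$,
but not at $N-k$. In particular $\ell\le N-k$, and these $\ell+k$ zeros are
distinct. Hence there is a non-zero $h\in\Q[x]$ with
\begin{equation}\label{eq:factor}
  g=u\cdot h\quad\text{and}\quad\deg h\le N-2a-\ell-k.
\end{equation}

\subsection{The structure of a \texorpdfstring{$p$}{p}-row}

The following is our counterpart of the valuation matrix of~\cite{RW}.

\begin{definition}
  The \emph{valuation matrix} of $g$ is
  \begin{equation*}
    \V=\bigl(\val_p(u(j))\bigr)_{p\in\calP,\;\ell\le j\le N-k}.
  \end{equation*}
  Its row with index $p$ is called the \emph{$p$-row}. The columns
  $j\in\calI_p$ are the \emph{inner} columns of the $p$-row, and the
  remaining ones are its \emph{outer} columns.
\end{definition}

For instance, if $N=22$ and $a=k=3$, then $\calP=\{17,19\}$, the columns are
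$j=3,\ldots,19$, and
\begin{equation*}
  \V=\begin{pmatrix}
    1&1&1&0&\cdots&0&1&1&1\\
    1&0&0&0&\cdots&0&0&0&1
  \end{pmatrix}.
\end{equation*}

\begin{proposition}\label{proposition:row}
  Let $p\in\calP$. Then
  \begin{enumerate}
  \item $\val_p(u(j))=0$ for all $j\in\calI_p$, and
  \item $\val_p(u(N-k))\ge1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $j\in\calI_p$. For $0\le i\le\ell-1$ we have $1\le j-i\le p-1$, since
  $\ell\le j\le p-1$. For $0\le i\le k-1$ we have
  \begin{equation*}
    0<(N-k+1)-(p-1)\le N-i-j\le N-j\le p-1,
  \end{equation*}
  since $p\le N-k$ and $j\ge N-p+1$. So no factor of $u(j)$ is divisible by
  $p$.

  For (2), note that $i=N-k-p$ satisfies $0\le i\le a-1\le\ell-1$. The
  factor $x-i$ of $u$ takes the value $p$ at $x=N-k$.
\end{proof}

\subsection{The inner columns of \texorpdfstring{$\V$}{V}}

The bound on the degree of a clamped polynomial guarantees that every row
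has enough inner columns to determine $h$.

\begin{lemma}\label{lemma:count}
  For every $p\in\calP$ we have $|\calI_p|\ge\deg h+1$.
\end{lemma}

\begin{proof}
  We have $|\calI_p|\ge\min\{p-\ell,\,2p-N-1\}$. As $p\ge N-k-a+1$,
  \begin{equation*}
    p-\ell\ge N-a-\ell-k+1\quad\text{and}\quad 2p-N-1\ge N-2a-2k+1.
  \end{equation*}
  By \eqref{eq:factor} and $\ell\ge k$, both right-hand sides are at least
  $\deg h+1$.
\end{proof}

\begin{proposition}\label{proposition:integral}
  Let $p\in\calP$. Then $\val_p(h(s))\ge0$ for all $s\in\Z$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lemma:count} we can choose $J\subseteq\calI_p$ with
  $|J|=\deg h+1$. Lagrange interpolation gives
  \begin{equation*}
    h(s)=\sum_{j\in J}\frac{g(j)}{u(j)}
    \prod_{i\in J\setminus\{j\}}\frac{s-i}{j-i}.
  \end{equation*}
  The values $g(j)$ are integers. The integers $u(j)$ are prime to $p$ by
  Proposition~\ref{proposition:row}. So are the differences $j-i$, because
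  $J\subseteq\{0,\ldots,p-1\}$.
\end{proof}

\subsection{The outer columns of \texorpdfstring{$\V$}{V}}

The last column of $\V$ is an outer column of all rows simultaneously. This
is where the primes accumulate.

\begin{proof}[Proof of Theorem~\ref{theorem:primes}]
  Put $y=N-k$. By Remark~\ref{remark:depth}, $N/2\le y\le N$ and
  $g(y)\ne0$. The primes $p$ with $y-a<p\le y$ are the elements of $\calP$,
  and for each of them Propositions~\ref{proposition:row}
  and~\ref{proposition:integral} give
  \begin{equation*}
    \val_p(g(y))=\val_p(u(y))+\val_p(h(y))\ge1.\qedhere
  \end{equation*}
\end{proof}

A non-zero integer is at least as large in absolute value as the product
of its prime divisors. In terms of Notation~\ref{notation:Pi} we have thus
reached the goal of Remark~\ref{remark:goal}.

\begin{corollary}\label{corollary:lambda}
  For all positive integers $N$ and $a$ we have $\lambda(N,a)\ge\Pi(N,a)$.
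\end{corollary}

\section{\texorpdfstring{$\mu(n,d)$}{mu(n,d)} in low and in high degree}
\label{section:degrees}

It remains to choose the parameters. For $d\le n/10$ the leading coefficient
suffices, and for larger $d$ we use Corollary~\ref{corollary:lambda}. We
write $\gamma=n-d$ and note that
\begin{equation}\label{eq:compare}
  \frac dn\,\gamma\le d\log\frac nd\le\gamma.
\end{equation}

\subsection{Low degrees}

The method of this subsection is standard. The lower bound is the
$\ell^2$-version of the argument with the leading coefficient
in~\cite{CST}, and the upper bound is Babai's rounding
procedure~\cite{Babai}. Discrete orthogonal polynomials have also been
applied to integer-valued polynomials of restricted growth by Elkies and
Speyer on MathOverflow. We rescale the discrete Chebyshev polynomials as
follows.

\begin{fact}[{\cite[Section~2.8]{Szego}}]\label{fact:gram}
  Let $\langle f_1,f_2\rangle=\sum_{j=0}^nf_1(j)f_2(j)$. There are pairwise
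  orthogonal polynomials $T_0,\ldots,T_n\in\Q[x]$ such that $T_i$ has degree
  $i$, leading coefficient $1/i!$, and $\langle T_i,T_i\rangle=B(n,i)^2$.
\end{fact}

From the definition of $B(n,i)$ we obtain
\begin{equation}\label{eq:ratio}
  B(n,0)^2=n+1\quad\text{and}\quad
  \frac{B(n,i)^2}{B(n,i-1)^2}=\frac{(n+1)^2-i^2}{16i^2-4}
  \quad\text{for }1\le i\le n.
\end{equation}

\begin{proposition}\label{proposition:low}
  Let $1\le d\le n$. Then $\mu(n,d)\ge2B(n,d)/\sqrt{n+1}$.

  If $d\le n/\sqrt{17}$, then also $\mu(n,d)\le\sqrt{d+4}\,B(n,d)$.
\end{proposition}

\begin{proof}
  Let $f$ have degree $d$ and map $\{0,\ldots,n\}$ into $\{0,\ldots,m\}$.
  By Remark~\ref{remark:newton}, the coefficient of $T_d$ in the expansion
  of $f-m/2$ is a non-zero integer. Hence
  \begin{equation*}
    (n+1)\frac{m^2}{4}\ge\langle f-m/2,\,f-m/2\rangle\ge B(n,d)^2.
  \end{equation*}

  For the upper bound, observe that $\binom xi-T_i$ is a combination of
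  $T_0,\ldots,T_{i-1}$. Starting from $\binom xd$, we subtract a suitable
  integer multiple of $\binom xi$ for $i=d-1,d-2,\ldots,0$ in turn. This
  yields
  \begin{equation*}
    f=T_d+\sum_{i=0}^{d-1}\theta_iT_i\in\Int(\Z)
    \quad\text{with }|\theta_i|\le\frac12.
  \end{equation*}
  If $17d^2\le n^2$, then \eqref{eq:ratio} shows that $B(n,i)\le B(n,d)$ for
  all $i\le d$. Thus $\|f\|_n^2\le\langle f,f\rangle\le(1+d/4)B(n,d)^2$, and
  Remark~\ref{remark:newton} completes the proof.
\end{proof}

\begin{corollary}\label{corollary:low}
  If $1\le d\le n/10$, then
  \begin{equation*}
    \left(\frac nd\right)^{d/4}\le\left(\frac n{5d}\right)^d\le\mu(n,d)
    \le\left(\frac nd\right)^{2d}.
  \end{equation*}
\end{corollary}

\begin{proof}
  The first inequality holds because $10^{3/4}>5$. For $i\le d$, the
  quotient in \eqref{eq:ratio} is at least $0.99n^2/(16d^2)\ge(n/(5d))^2$,
  so the second follows from Proposition~\ref{proposition:low}. The third
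  follows from $\mu(n,d)\le\binom nd\le(en/d)^d$.
\end{proof}

\begin{remark}\label{remark:barrier}
  By Stirling's formula, $B(n,\lfloor\alpha n\rfloor)$ tends to zero
  exponentially for every fixed $\alpha\le1$ above a threshold of about
  $0.63$. For such degrees, $T_d$ has leading coefficient $1/d!$ and is tiny
  on all of $\{0,\ldots,n\}$. No lower bound for the range can then be
  deduced from the leading coefficient alone.
\end{remark}

\subsection{High degrees}

In the next two propositions, $n$ is larger than a suitable absolute
constant.

\begin{proposition}\label{proposition:highlower}
  Let $d=n-\gamma\ge n/10$ and $\gamma\ge10n^{0.525}$. Then
  \begin{equation*}
    \mu(n,d)\ge e^{\gamma/1100}\ge\left(\frac nd\right)^{d/1100}.
  \end{equation*}
  If $n^{0.6}\le\gamma\le n/1000$, then $\mu(n,d)\ge e^{\gamma/9}$.
\end{proposition}

\begin{proof}
  Put $a=\lfloor\min\{d/2,\gamma/4\}\rfloor$ and $N=n-2a$. Then
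  $6a\le d+\gamma=n$, so $N\ge2n/3$ and $a\le N/4$. Moreover,
  $a\ge2n^{0.525}$, and $a\ge\gamma/21$ since $d/2\ge\gamma/20$.
  Proposition~\ref{proposition:reducelower} and
  Corollary~\ref{corollary:lambda} yield
  \begin{equation}\label{eq:lower}
    \log\mu(n,d)\ge\frac12\log\Pi(N,a)-\log(2a).
  \end{equation}
  By Proposition~\ref{proposition:Pi}(1), the right-hand side is at least
  $a/50-\log(2a)\ge a/51\ge\gamma/1100$. Together with \eqref{eq:compare}
  this proves the first assertion.

  If $n^{0.6}\le\gamma\le n/1000$, then
  $a=\lfloor\gamma/4\rfloor\ge N^{0.59}$. By
  Proposition~\ref{proposition:Pi}(2), the right-hand side of
  \eqref{eq:lower} is now at least $0.4995a-\log(2a)\ge\gamma/9$.
\end{proof}

\begin{proposition}\label{proposition:highupper}
  Let $d=n-\gamma\ge1$ and $\gamma\ge10n^{0.525}$. Then
  \begin{equation*}
    \mu(n,d)\le\left(\frac nd\right)^{1001d}.
  \end{equation*}
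  If $n^{0.6}\le\gamma\le n/1000$, then $\mu(n,d)\le e^{\gamma}$.
\end{proposition}

\begin{proof}
  \textbf{Case $\gamma>n/1000$.} Here $\log(n/d)\ge1/1000$ by
  \eqref{eq:compare}, and therefore
  $\mu(n,d)\le\binom nd\le(en/d)^d\le(n/d)^{1001d}$.

  \textbf{Case $\gamma\le n/1000$.} We apply
  Proposition~\ref{proposition:reduceupper} with $a=25\gamma$ and with $N$
  and $M$ as defined there. We have $n\le N\le1.05n$ and
  $2N^{0.525}\le a\le N/4$. Since $d-\gamma\ge0.998n$, we also have
  $a/(d-\gamma)<0.03$. By Proposition~\ref{proposition:Pi}(1) and
  Corollary~\ref{corollary:lambda},
  \begin{equation*}
    \log M\le1.03\,\gamma\log2<\gamma=\frac a{25}\le\log\lambda(N,a).
  \end{equation*}
  It follows that $\mu(n,d)\le2^{49\gamma+1}e^\gamma\le e^{36\gamma}$, and
  this is at most $(n/d)^{37d}$ by \eqref{eq:compare}.

  If in addition $\gamma\ge n^{0.6}$, we take $a=\lceil0.7\gamma\rceil$
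  instead. Then $\gamma<2a$, $n\le N\le1.002n$, $N^{0.59}\le a\le N/4$ and
  $a/(d-\gamma)<0.002$. By Proposition~\ref{proposition:Pi}(2) and
  Corollary~\ref{corollary:lambda},
  \begin{equation*}
    \log M\le1.002\,\gamma\log2<0.695\gamma<0.999a\le\log\lambda(N,a).
  \end{equation*}
  Proposition~\ref{proposition:reduceupper} now gives
  $\log\mu(n,d)\le(0.4\gamma+3)\log2+0.695\gamma<\gamma$.
\end{proof}

This establishes Theorem~\ref{theorem:ends}, and also
Theorem~\ref{theorem:main} with $c=1/1100$ and $C=1001$. We finish by
deducing the statement about intermediate degrees.

\begin{proof}[Proof of Corollary~\ref{corollary:dichotomy}]
  We may assume that $d\le n-10n^{0.525}$. If $d\le n/2$, then
  $d\log(n/d)\ge d/2$. If $d\ge n/2$, then $d\log(n/d)\ge(n-d)/2$ by
  \eqref{eq:compare}. So Theorem~\ref{theorem:main} gives
  \begin{equation*}
    \log m\ge\log\mu(n,d)\ge\frac c2\min\{d,n-d\},
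  \end{equation*}
  and (1) holds with $C'=2/c$.

  Now let $m\le n^A$ with $n$ large. Then $n-d\ge10n^{0.525}>C'\log m$, and
  hence $d\le C'A\log n\le n/10$. By Corollary~\ref{corollary:low},
  \begin{equation*}
    n^A\ge m\ge\left(\frac{n}{5C'A\log n}\right)^d.
  \end{equation*}
  For sufficiently large $n$ this is impossible if
  $d\ge\lfloor A\rfloor+1$. Thus $d\le A$.
\end{proof}

\end{document}
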